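\documentclass{article}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\mat{M}
\DeclareMathOperator\elin{E}
\DeclareMathOperator\glin{GL}
\DeclareMathOperator\clin{C}
\DeclareMathOperator\stlin{St}
\DeclareMathOperator\cent{Z}
\DeclareMathOperator\End{End}

\title{Elementary groups with free normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If \(A\) is a commutative ring and \(\ell \geq 3\), then every normal subgroup of the elementary group \(\elin(\ell, A)\) lies between the relative elementary subgroup and the full congruence subgroup of some ideal. The same is known for many classes of non-commutative rings. We prove that it is false in general. If \(A\) is a free associative algebra of rank at least \(2\), then for every \(\ell \geq 3\) the group \(\elin(\ell, A)\) is acylindrically hyperbolic modulo its center and has a non-abelian free normal subgroup. This also happens for a certain simple ring. The proof needs only a Peirce decomposition, so it applies to abstract groups with \(\mathsf A_{\ell - 1}\)-commutator relations and shows that even the simple ones are not determined by their coordinate rings.
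\end{abstract}

\section{Introduction}

The description of normal subgroups of linear groups over a unital associative ring \(A\) in terms of ideals goes back to Bass \cite{bass}. For \(\ell \geq 3\) and an ideal \(I\), let \(\elin(\ell, A, I)\) be the normal closure in \(\elin(\ell, A)\) of the elementary transvections with entries in \(I\), and let \(\clin(\ell, A, I)\) be the group of invertible matrices that become central modulo \(I\). The \textit{standard description} says that every subgroup \(N \leq \glin(\ell, A)\) normalized by \(\elin(\ell, A)\) satisfies
\[\elin(\ell, A, I) \leq N \leq \clin(\ell, A, I)\]
for some \(I\). It holds in the stable range \cite{bass} and for commutative rings \cite{golubchik, wilson}. It also holds for rings finite over their centers, von Neumann regular rings, and Banach algebras \cite{vaserstein, vaserstein-regular, vaserstein-banach}, for weakly Noetherian algebras over infinite fields \cite{golubchik-noeth}, and for exchange rings \cite{preusser}.

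Gerasimov \cite{gerasimov} found rings such that \(\glin(\ell, A)\) is a non-trivial free product amalgamated over the scalars, with \(\elin(\ell, A)\) inside one factor. The normal subgroup coming from this splitting is not standard, but it meets \(\elin(\ell, A)\) trivially. So two questions remain. Are the normal subgroups of \(\elin(\ell, A)\) itself standard for every ring? Is \(\elin(\ell, A)\) simple modulo its center for every simple ring? The second statement is classical for division rings, and its analogue for Lie rings is a theorem of Herstein \cite{herstein}. To our knowledge, both questions have been open for all \(\ell \geq 3\).

There is another way to look at them. Every quotient of \(\elin(\ell, A)\) has root subgroups with commutator relations of type \(\mathsf A_{\ell - 1}\). For \(\ell \geq 4\) such relations determine a ring. This was proved by Shi \cite{shi} in the presence of Weyl elements, see \cite{revisited, wiedemann} for other root systems. Voronetsky \cite{voronetsky} removed the Weyl elements by recovering a ring with a Peirce decomposition, whose diagonal components act on the root subgroups. The standard description would say that the ring in turn determines the quotient up to its center, as it does for root graded Lie algebras \cite{berman-moody}.

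In this paper we answer both questions negatively for every \(\ell \geq 3\) (theorem \ref{normal}). If \(A\) is a free algebra such as \(\mathbb Z\langle x, y \rangle\) or \(\mathbb F_p\langle x, y \rangle\), or a certain simple ring of differential operators, then \(\elin(\ell, A)\) is acylindrically hyperbolic modulo its center. So it has a non-abelian free normal subgroup, it is SQ-universal, and it has unbounded quasimorphisms. This contrasts with the known rigidity of elementary groups. They have property (T) over all finitely generated rings \cite{ej}. Over finitely generated commutative rings they fix points in uniformly convex Banach spaces \cite{oppenheim}, and by Mimura's theorem \cite{mimura} they have no acylindrically hyperbolic quotients. Thus Mimura's theorem does not extend to non-commutative rings.

As in \cite{voronetsky}, the Weyl elements are never used, and the constructions take place in a ring with a Peirce decomposition. Our data are a degree function and two independent root elements. The action of the diagonal components on the root subgroups extends the degree to the whole coordinate ring, and this ring provides a graph with a contracting isometry. For matrix groups the ring is available from the start. For abstract groups the existence part of the coordinatization gives continuum many groups with the same commutator relations (theorem \ref{abstract}). Its uniqueness part shows that some simple groups with such relations do not come from any elementary group by factoring out the center (theorem \ref{exotic}).

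The vertices of our graph are norms, as in the model of Goldman and Iwahori \cite{goldman-iwahori} for Euclidean buildings. We impose one more axiom, suggested by Cohn's weak algorithm \cite{cohn}. It forces the sequence of vectors
\[p_j = p_{j - \ell} + p_{j - 1} x_1 + \ldots + p_{j - \ell + 1} x_{\ell - 1}\]
with independent coefficients \(x_i\) to first decrease and then increase in every norm. The use of the order on norms to get geodesics is taken from Garside theory and \cite{haettel}, and lemma \ref{gate} is modelled on an argument of Calvez and Wiest \cite{calvez-wiest} for Artin groups. Non-simplicity was earlier deduced from hyperbolic geometry for the Cremona group \cite{cantat-lamy} and for tame automorphism groups \cite{lamy-przytycki}.

\section{Degree functions on rings}

Throughout the paper \(\ell \geq 3\) and rings are associative. In this section \(R\) is a unital ring with orthogonal idempotents \(e_1\), \ldots, \(e_\ell\) whose sum is \(1\). The indices are read modulo \(\ell\), and all components \(R_{ij} = e_i R e_j\) are assumed to be non-zero. The group \(\elin(R) \leq R^*\) is generated by the \textit{transvections} \(1 + a\), where \(a \in R_{ij}\) and \(i \neq j\). For \(R = \mat(\ell, A)\) with the diagonal idempotents it is \(\elin(\ell, A)\).

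A \textit{degree function} on \(R\) is a map \(\deg \colon \bigcup_{ij} R_{ij} \to \mathbb Z_{\geq 0} \cup \{-\infty\}\) such that
\begin{itemize}
\item \(\deg a = -\infty\) if and only if \(a = 0\);
\item \(\deg(a - b) \leq \max(\deg a, \deg b)\) for \(a, b \in R_{ij}\);
\item \(\deg(ab) = \deg a + \deg b\) for \(a \in R_{ij}\) and \(b \in R_{jk}\).
\end{itemize}
As usual, \(\deg(a + b) = \deg a\) if \(\deg b < \deg a\), and the units of \(R_{ii}\) have degree \(0\). A \textit{free pair} consists of elements \(y, z \in R_{12}\) of positive degrees such that
\begin{align*}
\deg(ay + bz) &= \max(\deg ay, \deg bz) \text{ for } a, b \in R_{31}; \\
\deg(ya + zb) &= \max(\deg ya, \deg zb) \text{ for } a, b \in R_{23}.
\end{align*}
We say that \(R\) is \textit{admissible} if it has a degree function, a free pair, and a finite set \(F \subseteq \bigcup_{i \neq j} R_{ij}\) such that every invertible element of \(\bigoplus_i R_{ii}\) commuting with \(F\) is central in \(R\).

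Matrix rings over commutative rings have no free pairs. To get examples besides free algebras, let \(K = \mathbb Q(t_w)\) be the field of rational functions in variables indexed by all words \(w\) in the letters \(1\) and \(2\). Let \(\delta_1\), \(\delta_2\) be its derivations given by \(\delta_i(t_w) = t_{iw}\). We denote by \(D\) the subring of \(\End_{\mathbb Q}(K)\) generated by \(K\), \(\delta_1\), \(\delta_2\).

\begin{lemma} \label{examples}
The ring \(D\) is simple. The ring \(\mat(\ell, A)\) is admissible if \(A = D\) or if \(A = C\langle X \rangle\) is a free associative algebra over a commutative domain with \(|X| \geq 2\).
\end{lemma}
\begin{proof}
For a free algebra take the usual degree of the entries and the pair \(\xi e_{12}\), \(\eta e_{12}\), where \(\xi \neq \eta\) are letters from \(X\). The units of \(A\) are central, so we may take the off-diagonal matrix units as \(F\).

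Every element of \(D\) has the form \(\sum_w a_w \delta_w\), where \(a_w \in K\) and \(\delta_w\) is the product of derivations along \(w\). The coefficients are unique. Indeed, this operator maps \(t_v\) to \(\sum_w a_w t_{wv}\), and for a sufficiently long word \(v\) the variables \(t_{wv}\) do not occur in the coefficients. Define the degree as the maximal length of \(w\) with \(a_w \neq 0\). Since \(\delta_i a = a \delta_i + \delta_i(a)\), the associated graded ring is the free algebra \(K\langle \delta_1, \delta_2 \rangle\). So we get a degree function with the free pair \(\delta_1 e_{12}\), \(\delta_2 e_{12}\), and \(D^* = K^*\).

Let \(F\) consist of the off-diagonal matrix units and \(\delta_1 e_{12}\). An invertible diagonal matrix commuting with \(F\) is a scalar \(u \in K\) with \(\delta_1(u) = 0\). If \(u \notin \mathbb Q\) and \(w\) is a longest word such that \(u\) depends on \(t_w\), then \(\delta_1(u)\) is linear in \(t_{1w}\) with the coefficient \(\partial u / \partial t_w \neq 0\). Hence \(u \in \mathbb Q\) is central.

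Finally, let \(f\) be a non-zero element of minimal degree in an ideal of \(D\). For \(a \in K\) the element \(fa - af\) has smaller degree, so it is zero. Then \(f\) is \(K\)-linear, i.e. it is the multiplication by \(f(1) \in K^*\).
\end{proof}

From now on in this section \(R\) is admissible. We fix non-zero elements \(c_{ij} \in R_{ij}\).

\begin{lemma} \label{center}
The additive groups \(R_{ij}\) are not finitely generated. The centralizer of \(\elin(R)\) in \(R\) is the center of \(R\).
\end{lemma}
\begin{proof}
The degree is bounded on every finitely generated subgroup of \(R_{ij}\), but it is unbounded on the elements \(c_{i1} (y c_{21})^n c_{1j}\). Let \(h\) commute with all off-diagonal components and let \(r \in R_{ii}\). For \(j \neq k\) we have \((hr - rh) c_{jk} = h (r c_{jk}) - (r c_{jk}) h = 0\). By the multiplicativity of the degree all components of \(hr - rh\) vanish.
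\end{proof}

The next lemma provides the coefficients of our recurrence.

\begin{lemma} \label{coeff}
There are an integer \(m > 0\), a positive multiple \(T\) of \(\ell\), and elements \(x_{kj} \in R_{kj}\) defined for all integers \(k\), \(j\) with \(0 < j - k < \ell\), such that
\begin{itemize}
\item \(x_{k + T, j + T} = x_{kj}\) and \(m \leq \deg x_{kj} < 2m\);
\item \(\deg \sum_k a_k x_{kj} = \max_k \deg(a_k x_{kj})\) for all \(i\), \(j\), and \(a_k \in R_{ik}\);
\item \(\deg \sum_j x_{kj} b_j = \max_j \deg(x_{kj} b_j)\) for all \(i\), \(k\), and \(b_j \in R_{ji}\);
\item every invertible element of \(\bigoplus_i R_{ii}\) commuting with all \(x_{kj}\) is central.
\end{itemize}
\end{lemma}
\begin{proof}
Multiplying by \(c_{3i}\) and \(c_{i3}\), we see that the two identities for the free pair hold for all \(a, b \in R_{i1}\) and \(a, b \in R_{2i}\) respectively. So the elements \(y' = y c_{21}\) and \(z' = z c_{21}\) of \(R_{11}\) satisfy these identities for \(a, b \in R_{i1}\) and \(a, b \in R_{1i}\). If \(w_t\) are distinct words of the same length in \(y'\) and \(z'\), then
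\[\deg \sum_t a_t w_t = \max_t \deg(a_t w_t), \qquad \deg \sum_t w_t b_t = \max_t \deg(w_t b_t)\]
for \(a_t \in R_{i1}\) and \(b_t \in R_{1i}\). This follows by induction on the length if we collect the summands by their last or first letters.

Take \(w_t = (y')^t z' (y')^{n - t}\) for \(0 < t < \ell\), and let \(m\) be their common degree. We choose \(n \geq \ell\) so large that \(m\) exceeds the degrees of all elements of \(F\) and of all \(c_{k1} c_{1j}\). Then \(x^0_{kj} = c_{k1} w_{j - k} c_{1j}\) satisfy the first three conditions with the period \(\ell\).

Let \(F = \{f_1, \ldots, f_s\}\) and \(T = (s + 1) \ell\). For each \(t\) choose a pair \((k, j)\) with \(f_t \in R_{kj}\), \(0 < j - k < \ell\), and \(t \ell < j \leq (t + 1) \ell\). Add \(f_t\) to the coefficients at this pair and at its translates by multiples of \(T\). The added terms have degrees less than \(m\), so the resulting family \(x_{kj}\) still satisfies the first three conditions. The last one holds because \(f_t = x_{kj} - x_{k - t \ell, j - t \ell}\).
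\end{proof}

\section{Degree functions on groups}

We recall some terminology from \cite{voronetsky}. A group \(G\) has \(\mathsf A_{\ell - 1}\)-\textit{commutator relations} if it is given with subgroups \(U_{ij}\) for \(i \neq j\) such that \([U_{ij}, U_{kl}] = 1\) for \(j \neq k\), \(i \neq l\) and \([U_{ij}, U_{jk}] \leq U_{ik}\) for distinct \(i\), \(j\), \(k\). The relations are \textit{idempotent} if the last inclusions are equalities. They are \textit{reduced} if, moreover, for distinct \(i\), \(j\), \(k\) no non-trivial element of \(U_{ij}\) centralizes both \(U_{jk}\) and \(U_{ki}\). Two groups have \textit{the same relations} if there are isomorphisms between their root subgroups preserving the commutator maps \(U_{ij} \times U_{jk} \to U_{ik}\).

A Peirce decomposition \(S = \bigoplus_{ij} S_{ij}\) of a possibly non-unital ring is \textit{idempotent} if \(S_{ij} S_{jk} = S_{ik}\) for all indices. It is \textit{reduced} if in addition \(sS = Ss = 0\) implies \(s = 0\). The elementary group \(\elin(S)\) is generated by the off-diagonal components inside the group of quasi-invertible elements, and \(\stlin(S)\) is the corresponding Steinberg group. A \textit{coordinatization} of a group \(G\) with reduced relations is a homomorphism \(\pi \colon \stlin(S) \to G\) that is bijective on each root subgroup, where \(S\) has a reduced Peirce decomposition. We use the following results.
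\begin{itemize}
\item If \(\ell \geq 4\), then every group with reduced relations has a coordinatization \cite[theorem 2]{voronetsky}.
\item Let \(\pi \colon \stlin(S) \to G\) be a coordinatization, let \(S'\) have an idempotent Peirce decomposition of rank \(\ell \geq 3\), and let \(\rho \colon \stlin(S') \to G\) map each root subgroup onto the corresponding one. Then \(\rho = \pi \circ \stlin(f)\) for a surjective ring homomorphism \(f \colon S' \to S\) preserving the decompositions \cite[lemma 8]{voronetsky}.
\end{itemize}

Write the abelian groups \(U_{ij}\) additively, and write \(ab\) for the commutator of \(a \in U_{ij}\) and \(b \in U_{jk}\). If all \(U_{ij}\) are non-trivial, then we define a \textit{degree function} on \(G\) as a map on \(\bigcup_{i \neq j} U_{ij}\) satisfying the three axioms of the previous section, the last one only for distinct \(i\), \(j\), \(k\). The definition of a free pair makes sense for \(G\) without changes. The relations are \textit{finitely generated} if some finite set \(F\) of root elements generates all \(U_{ij}\) under sums, differences, and these products. None of these conditions involves commutators of opposite root subgroups.

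\begin{lemma} \label{extension}
Let \(\ell \geq 4\) and \(G\) be a group with finitely generated idempotent \(\mathsf A_{\ell - 1}\)-commutator relations, a degree function, and a free pair. Then there is an admissible ring \(R\) such that \(\elin(R)\) is finitely generated and has the same relations as \(G\).
\end{lemma}
\begin{proof}
The relations are reduced since the degree is multiplicative. Take a coordinatization by a ring \(S\) and identify \(S_{ij}\) with \(U_{ij}\) for \(i \neq j\). Adjoin orthogonal idempotents \(e_i\) inducing the Peirce decomposition to get a unital ring \(S^+ = S \oplus \bigoplus_i \mathbb Z e_i\), and let
\[R = S^+ / \{r \in S^+ \mid rS = Sr = 0\}.\]
Since \(S\) is reduced, it embeds into \(R\) and \(R_{ij} = S_{ij}\) for \(i \neq j\).

We extend the degree to \(r \in R_{ii}\) using its action on the root subgroups. For distinct \(i\), \(j\), \(k\) and non-zero \(b \in R_{ij}\), \(a \in R_{ki}\) the equality \((ar) b = a (rb)\) gives
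\[\deg(rb) - \deg b = \deg(ar) - \deg a.\]
Since \(\ell \geq 4\), any two values of \(j\) admit a common value of \(k\) and conversely. So both sides are independent of all choices, and we define \(\deg r\) as their common value. If it is \(-\infty\), then \(r\) annihilates all off-diagonal components on both sides. These components generate \(S\), so \(r = 0\). Otherwise \(\deg r \geq 0\), because \(\deg(r^n b) = n \deg r + \deg b \geq 0\) for all \(n\).

The inequality for differences and the multiplicativity for products with a diagonal factor follow directly from the definition. For \(a \in R_{ij}\), \(b \in R_{ji}\), and \(0 \neq c \in R_{ik}\) with distinct \(i\), \(j\), \(k\) we have
\[\deg(ab) + \deg c = \deg(a (bc)) = \deg a + \deg b + \deg c.\]
So we have a degree function on \(R\) with the given free pair. The finite set \(F\) generates the ring \(S\), hence any diagonal element commuting with \(F\) is central in \(R\). The transvections \(1 + f\) for \(f \in F\) generate \(\elin(R)\).
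\end{proof}

\section{The graph of norms}

In this section \(R\) is an admissible ring and \(x_{kj}\), \(m\), \(T\) are given by lemma \ref{coeff}. A \textit{vector} is an element of one of the left ideals \(R e_i\). Let \(\mu_0(v) = \max_i \deg(e_i v)\). A \textit{norm} is a function \(\mu\) from the set of vectors to \(\mathbb Z \cup \{-\infty\}\) such that
\begin{enumerate}
\item[(N1)] \(\mu(v - w) \leq \max(\mu(v), \mu(w))\) for \(v, w \in R e_i\);
\item[(N2)] \(\mu(va) = \mu(v) + \deg a\) for \(v \in R e_i\) and \(a \in R_{ij}\);
\item[(N3)] \(\mu\bigl(\sum_k v_k x_{kj}\bigr) = \max_k \mu(v_k x_{kj})\) for all \(j\) and \(v_k \in R e_k\), where \(j - \ell < k < j\);
\item[(N4)] \(\mu - \mu_0\) is finite and bounded on non-zero vectors.
\end{enumerate}
By lemma \ref{coeff} every function \(v \mapsto \deg(e_i r v)\) with \(r \in R\) satisfies (N1)--(N3). These three axioms are preserved by pointwise maxima. So \(\mu_0\) is a norm, and the set of norms is closed under maxima and under adding integer constants. Every norm is bounded below on non-zero vectors. The group \(R^*\) acts on norms by \((h \mu)(v) = \mu(h^{-1} v)\), and the central units act trivially by (N2).

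For norms \(\mu\) and \(\nu\) let
\[d(\mu, \nu) = \max(\nu - \mu) - \min(\nu - \mu),\]
where the extrema are taken over non-zero vectors. This is an invariant metric on the set of classes \([\mu]\) of norms modulo constants. Let \(\mathcal X\) be the graph on these classes in which the edges join the vertices at distance \(1\).

\begin{lemma} \label{geodesic}
The graph \(\mathcal X\) is connected and its path metric on vertices is \(d\). The finite set
\[\sigma(\mu, \nu) = \{[\max(\mu, \nu + t)] \mid t \in \mathbb Z,\, \min(\nu - \mu) \leq -t \leq \max(\nu - \mu)\}\]
is the set of vertices of a geodesic between \([\mu]\) and \([\nu]\). It depends only on these classes, and \(\sigma(h \mu, h \nu) = h \sigma(\mu, \nu)\) for \(h \in R^*\).
\end{lemma}
\begin{proof}
The extreme values of \(t\) give \([\mu]\) and \([\nu]\). The norms for consecutive values of \(t\) differ by a function with values in \(\{0, 1\}\), so they are at distance at most \(1\). This path has \(d(\mu, \nu)\) steps, and no path is shorter by the triangle inequality. The other claims are clear.
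\end{proof}

Now we construct an axis in \(\mathcal X\). Define vectors \(p_j \in R e_j\) for all \(j \in \mathbb Z\) by \(p_j = e_j\) for \(-\ell < j \leq 0\) and
\[p_j - p_{j - \ell} = \sum_{j - \ell < k < j} p_k x_{kj}. \label{p} \tag{P}\]
The elements \(b_j = \sum_{j - \ell < k \leq j} p_k\) satisfy \(b_0 = 1\) and \(b_j = b_{j - 1} \prod_k (1 + x_{kj})\), so they lie in \(\elin(R)\). In particular, \(p_j \neq 0\). Let \(g = b_T\). Then \(g p_j = p_{j + T}\) for \(-\ell < j \leq 0\), hence for all \(j\) by the periodicity of (\ref{p}).

\begin{lemma} \label{convex}
For every norm \(\mu\) there is an integer \(\lambda(\mu)\) such that \(\mu(p_j) \geq \mu(p_{j - \ell})\) if and only if \(j \geq \lambda(\mu)\). It depends only on \([\mu]\), and \(\lambda(g \mu) = \lambda(\mu) + T\). Moreover,
\begin{itemize}
\item if \(j \geq \lambda(\mu)\), then \(\mu(p_k) \leq \mu(p_j) - m\) for \(j - \ell < k < j\);
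\item if \(j < \lambda(\mu) - \ell\), then \(\mu(p_k) \leq \mu(p_j) - m\) for \(j < k < j + \ell\).
\end{itemize}
\end{lemma}
\begin{proof}
Applying (N1)--(N3) to (\ref{p}) we get
\[\max(\mu(p_j), \mu(p_{j - \ell})) \geq m + \max_{j - \ell < k < j} \mu(p_k). \label{c} \tag{C}\]
If \(\mu(p_j) \geq \mu(p_{j - \ell})\), then \(\mu(p_j) > \mu(p_{j + 1 - \ell})\). Now (\ref{c}) for \(j + 1\) gives \(\mu(p_{j + 1}) \geq m + \mu(p_j) > \mu(p_{j + 1 - \ell})\). So the set of \(j\) with \(\mu(p_j) \geq \mu(p_{j - \ell})\) is closed under \(j \mapsto j + 1\). If it were empty or all of \(\mathbb Z\), then by (\ref{c}) the numbers \(\mu(p_j)\) would not be bounded below. Hence this set has a least element \(\lambda(\mu)\). The two inequalities are (\ref{c}) for \(j\) and for \(j + \ell\).
\end{proof}

For each \(j\) every vector \(v \in R e_i\) has a unique expansion
\[v = \sum_{j - \ell < k \leq j} p_k\, r_{kj}(v)\]
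with \(r_{kj}(v) \in R_{ki}\), namely \(r_{kj}(v) = e_k b_j^{-1} v\). Let \(\psi_j = r_{jj}\). From (\ref{p}) we get \(\psi_j = r_{j - \ell, j - 1}\) and \(r_{kj} = r_{k, j - 1} - x_{kj} \psi_j\) for \(j - \ell < k < j\). Iterating in both directions, we obtain
\[r_{kj} = \psi_k - \sum_{k < s \leq j} x_{ks} \psi_s = \psi_{k + \ell} + \sum_{j < s < k + \ell} x_{ks} \psi_s. \label{q} \tag{Q}\]
The axis consists of the functions
\[\omega_j(v) = \max\bigl(\deg \psi_j(v), \deg \psi_{j + \ell}(v)\bigr).\]

\begin{lemma} \label{axis}
The functions \(\omega_j\) are norms, \(g \omega_j = \omega_{j + T}\), and \(\omega_j(p_j) = 0\). If \(v \neq 0\), then \(\omega_j(v) \geq 0\), with equality only for \(v \in p_j R\). Every non-zero vector has expansions
\[v = p_j \psi_j(v) + \sum_{j - \ell < k < j} p_k a_k = p_j \psi_{j + \ell}(v) + \sum_{j < k < j + \ell} p_k a_k,\]
where all \(a_k\) have degrees less than \(\omega_j(v) + m\).
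\end{lemma}
\begin{proof}
By (\ref{q}) we have \(\psi_j - \psi_{j + \ell} = \sum_{j < s < j + \ell} x_{js} \psi_s\). So the third condition of lemma \ref{coeff} implies
\[\deg \psi_s(v) \leq \omega_j(v) - m \text{ for } j < s < j + \ell. \label{d} \tag{D}\]
The coefficients in the two expansions are \(a_k = r_{kj}(v)\) for \(k < j\) and \(a_k = r_{k, j + \ell - 1}(v)\) for \(k > j\). The second formula in (\ref{q}) expresses the former, and the first formula expresses the latter, as a sum of terms \(\psi_s(v)\) and \(\pm x_{ks} \psi_s(v)\) with \(j < s < j + \ell\). If \(\omega_j(v) = -\infty\), then all these terms vanish and \(v = 0\). So \(\omega_j(v) \geq 0\) for \(v \neq 0\), and the bound on \(\deg a_k\) follows from (\ref{d}) and \(\deg x_{ks} < 2m\). If \(\omega_j(v) = 0\), then the terms again vanish by (\ref{d}), i.e. \(v \in p_j R\).

The function \(\omega_j\) satisfies (N1)--(N3) and \(\omega_j - \mu_0\) is bounded above. The first expansion shows that \(\mu_0 - \omega_j\) is bounded above too. Finally, \(\psi_j(p_j) = \psi_{j + \ell}(p_j) = e_j\) and \(\psi_{j + T}(gv) = \psi_j(v)\).
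\end{proof}

The next lemma is the main step. It says that a geodesic between norms with distant values of \(\lamb da\) passes through the axis.

\begin{lemma} \label{gate}
If \(\lambda(\mu) \leq j < \lambda(\nu) - \ell\), then
\[\omega_j = \max\bigl(\mu - \mu(p_j),\, \nu - \nu(p_j)\bigr).\]
In particular, \([\omega_j] \in \sigma(\mu, \nu)\).
\end{lemma}
\begin{proof}
Take a non-zero vector \(v\) and its expansions from lemma \ref{axis}. For \(j - \ell < k < j\) lemma \ref{convex} gives
\[\mu(p_k a_k) \leq \mu(p_j) - m + \deg a_k < \mu(p_j) + \omega_j(v).\]
Since \(\mu(p_j \psi_j(v)) = \mu(p_j) + \deg \psi_j(v)\), we get \(\mu(v) - \mu(p_j) \leq \omega_j(v)\), with equality if \(\deg \psi_j(v) = \omega_j(v)\). In the same way the second expansion gives \(\nu(v) - \nu(p_j) \leq \omega_j(v)\), with equality if \(\deg \psi_{j + \ell}(v) = \omega_j(v)\). One of these two equalities holds by the definition of \(\omega_j\). For the last claim take \(t = \mu(p_j) - \nu(p_j)\) in lemma \ref{geodesic}.
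\end{proof}

\begin{lemma} \label{stab}
If \(h \in R^*\) fixes the vertices \([\omega_j]\) for \(j_0 \leq j \leq j_0 + T + \ell\), then \(h\) is central in \(R\).
\end{lemma}
\begin{proof}
Both \(\omega_j\) and \(h \omega_j\) have minimum \(0\) on non-zero vectors, so they coincide. Then \(\omega_j(h p_j) = 0\), and \(h p_j = p_j u_j\) for some \(u_j \in R_{jj}\) by lemma \ref{axis}. For \(j_0 + \ell \leq j \leq j_0 + T + \ell\) apply \(h\) to (\ref{p}) and compare the two expansions of \(p_j u_j\) in \(p_{j - \ell}\), \ldots, \(p_{j - 1}\). We get
\[u_j = u_{j - \ell}, \qquad u_k x_{kj} = x_{kj} u_j.\]
So the diagonal element \(u = u_{j_0 + 1} + \ldots + u_{j_0 + \ell}\) commutes with all \(x_{kj}\). It is invertible since \(h b_{j_0 + \ell} = b_{j_0 + \ell} u\). By lemma \ref{coeff} it is central, and \(h = u\).
\end{proof}

\section{Hyperbolicity theorem}

Let a group \(H\) act by isometries on a geodesic metric space. Suppose that \(n \mapsto g^n o\) is a quasi-isometric embedding of \(\mathbb Z\) with the image \(O\) for some \(g \in H\) and some point \(o\). The element \(g\) is
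\begin{itemize}
\item \textit{strongly contracting}, if the nearest point projections to \(O\) of the balls disjoint from \(O\) have uniformly bounded diameters;
\item \textit{WPD}, if for every \(r\) there is \(n > 0\) such that only finitely many elements of \(H\) move both \(o\) and \(g^n o\) by at most \(r\).
\end{itemize}
A group with a strongly contracting WPD element is virtually cyclic or acylindrically hyperbolic, see \cite[theorem H]{bbf} and \cite[theorem 1.2]{osin}. Every acylindrically hyperbolic group has a non-abelian free normal subgroup, and it is SQ-universal, i.e. every countable group embeds into one of its quotients \cite{dgo}. Also, its space of homogeneous quasimorphisms is infinite-dimensional \cite{bf}.

\begin{theorem} \label{main}
Let \(R\) be an admissible ring with \(\ell \geq 3\) idempotents and \(\elin(R) \leq \Gamma \leq R^*\). Then \(\Gamma / \cent(\Gamma)\) is acylindrically hyperbolic. Moreover, \(\Gamma\) has a non-abelian free normal subgroup containing no non-trivial transvections.
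\end{theorem}
\begin{proof}
By lemma \ref{center} the group \(\cent(\Gamma)\) consists of the elements of \(\Gamma\) central in \(R\). So \(H = \Gamma / \cent(\Gamma)\) acts on \(\mathcal X\). It is not virtually cyclic, because it contains a copy of the infinitely generated group \(R_{12}\). We check that \(g\) is a strongly contracting WPD element with the orbit \(O = \{[\omega_{nT}] \mid n \in \mathbb Z\}\).

Evaluating \(\omega_0 - \omega_j\) at \(p_j\) and at \(p_0\), we get from lemmas \ref{axis} and \ref{convex} that
\[d(\omega_0, \omega_j) \geq \omega_0(p_j) \geq m (j - \lambda(\omega_0)) \text{ for } j \geq \lambda(\omega_0).\]
Hence the orbit map is a quasi-isometric embedding.

We claim that for every \(r\) there is a constant \(C(r)\) such that
\[d(\mu, \nu) \leq d(\mu, O) + r \text{ implies } |\lambda(\mu) - \lambda(\nu)| \leq C(r). \label{s} \tag{S}\]
Indeed, let \(j\) and \(j'\) be multiples of \(T\) in the interval \([\lambda(\mu), \lambda(\nu) - \ell)\) or \([\lambda(\nu), \lambda(\mu) - \ell)\). By lemma \ref{gate} both \([\omega_j]\) and \([\omega_{j'}]\) lie on one geodesic between \([\mu]\) and \([\nu]\). So
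\[d(\mu, \nu) \geq d(\mu, O) + d(\omega_j, \omega_{j'}),\]
i.e. \(d(\omega_j, \omega_{j'}) \leq r\). This bounds \(|j - j'|\), and hence the length of the interval.

Consider a ball disjoint from \(O\), a point of this ball, and a nearest point \([\omega_{nT}]\) of \(O\) to it. Choose vertices \([\mu]\) and \([\nu]\) within distance \(\frac 12\) of the center and of the chosen point. Then \(d(\mu, \nu) \leq d(\mu, O) + 2\) and \(d(\nu, \omega_{nT}) \leq d(\nu, O) + 2\). By (\ref{s}) the number \(\lambda(\omega_{nT}) = \lambda(\omega_0) + nT\) differs from \(\lambda(\mu)\) by at most \(2 C(2)\). Thus \(g\) is strongly contracting.

Now fix \(r\), let \(j_0 = \lambda(\omega_0) + C(r)\) with an integer \(C(r)\), and take a multiple \(L\) of \(T\) such that \(L > 2 C(r) + T + 2 \ell\). Suppose that \(h \in \Gamma\) moves both \([\omega_0]\) and \([\omega_L]\) by at most \(r\). By (\ref{s}) we have
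\[\lambda(h \omega_0) \leq j_0, \qquad \lambda(h \omega_L) \geq \lambda(\omega_0) + L - C(r) > j_0 + T + 2 \ell.\]
So lemma \ref{gate} gives \([\omega_j] \in \sigma(h \omega_0, h \omega_L)\) for \(j_0 \leq j \leq j_0 + T + \ell\). In other words, the vertices \(h^{-1} [\omega_j]\) lie in the finite set \(\sigma(\omega_0, \omega_L)\), which does not depend on \(h\). By lemma \ref{stab} these vertices determine \(h\) modulo \(\cent(\Gamma)\). Therefore \(g\) is WPD and \(H\) is acylindrically hyperbolic.

Take a non-abelian free normal subgroup of \(H\). Its preimage in \(\Gamma\) is the direct product of a free group and \(\cent(\Gamma)\). So the derived subgroup \(N\) of this preimage is non-abelian, free, and normal in \(\Gamma\). Suppose that \(1 + a \in N\) for some \(0 \neq a \in R_{ij}\) with \(i \neq j\), and take \(k \notin \{i, j\}\). Then \(N\) contains the commutators \([1 + a, 1 + b] = 1 + ab\) for all \(b \in R_{jk}\). They form a subgroup isomorphic to \(R_{jk}\). This contradicts lemma \ref{center}, since abelian subgroups of free groups are cyclic.
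\end{proof}

\begin{theorem} \label{normal}
Let \(\ell \geq 3\) and \(A\) be either a free associative algebra of rank at least \(2\) over a commutative domain or the simple ring \(D\). Then \(\elin(\ell, A)\) has a normal subgroup \(N\) such that
\[\elin(\ell, A, I) \leq N \leq \clin(\ell, A, I)\]
does not hold for any ideal \(I\). The quotient of \(\elin(\ell, A)\) by its center is acylindrically hyperbolic. In particular, it is not simple, it is SQ-universal, and its space of homogeneous quasimorphisms is infinite-dimensional.
\end{theorem}
\begin{proof}
By lemma \ref{examples} we may apply theorem \ref{main} to \(R = \mat(\ell, A)\). Let \(N\) be the resulting free normal subgroup. The first inclusion forces \(I = 0\), and then the second one would make \(N\) abelian.
\end{proof}

It remains to return to abstract groups with commutator relations.

\begin{theorem} \label{abstract}
Let \(\ell \geq 4\) and \(G\) be a group with finitely generated idempotent \(\mathsf A_{\ell - 1}\)-commutator relations, a degree function, and a free pair. Then there are continuum many pairwise non-isomorphic groups with the same relations as \(G\), each generated by its root subgroups. At least one of them is acylindrically hyperbolic.
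\end{theorem}
\begin{proof}
Let \(R\) be the ring from lemma \ref{extension} and \(\Gamma = \elin(R)\). Non-trivial transvections are not central, so the acylindrically hyperbolic group \(\Gamma / \cent(\Gamma)\) has the same relations as \(G\).

Let \(N \leq \Gamma\) be the free normal subgroup from theorem \ref{main}. The free group of rank \(2\) has continuum many verbal subgroups \cite{adian}. Since \(N\) maps onto this group, the same is true for \(N\). Every verbal subgroup \(V \leq N\) is normal in \(\Gamma\) and meets the root subgroups trivially, so \(\Gamma / V\) has the same relations as \(G\). The group \(\Gamma\) is finitely generated, hence it has only countably many homomorphisms to any given countable group. Therefore each isomorphism class contains only countably many of the quotients \(\Gamma / V\).
\end{proof}

For example, this applies to \(G = \elin(\ell, \mathbb Z\langle x, y \rangle)\). In this case all resulting groups have property (T) by \cite{ej}.

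\begin{theorem} \label{exotic}
For every \(\ell \geq 3\) there is a simple group \(G\), generated by root subgroups with reduced \(\mathsf A_{\ell - 1}\)-commutator relations, with the following property. If \(S\) is any ring with an idempotent Peirce decomposition of rank \(\ell\), then no homomorphism \(\elin(S) \to G\) with central kernel maps each root subgroup onto the corresponding one.
\end{theorem}
\begin{proof}
Let \(R = \mat(\ell, D)\). By the Steinberg relations, the entries of the transvections from a normal subgroup of \(\elin(R)\) form an ideal of \(D\) independent of the position. Since \(D\) is simple, a normal subgroup is proper if and only if it contains no non-trivial transvections. By Zorn's lemma the free subgroup from theorem \ref{main} is contained in a maximal proper normal subgroup \(N\). The group \(G = \elin(R) / N\) is simple and has the same relations as \(\elin(R)\). These relations are reduced, and \(\stlin(R) \to G\) is a coordinatization.

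Suppose that \(\theta \colon \elin(S) \to G\) is a homomorphism as in the statement. By \cite[lemma 8]{voronetsky} there is a surjective ring homomorphism \(S \to R\) such that \(\theta\) is the composition of the induced surjection \(\elin(S) \to \elin(R)\) and the quotient map. Then \(N\) is the image of the central subgroup \(\ker \theta\). This is impossible because \(N\) is not abelian.
\end{proof}

\end{document}
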